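\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Noise induced interference fringes at long times: phase locking and metastability in trapped Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bosons in a double well or in a finite optical lattice, prepared with $n$ atoms per well and exposed to Markovian noise. For a broad class of environments and any interaction strength, we prove that at large $n$ the noise induced fringes are governed by the Kuramoto model, up to times exponential in $n$. In a double well with $N$ atoms the visibility is $\tanh(|K|Nt)$, where $K$ is fixed by the noise coefficients. On rings and square lattices the growth of coherence is arrested by persistent currents and vortices. As a consequence, the standard bath for the dissipative preparation of a condensate has there an exponentially small spectral gap; we bound this gap by exponentials from both sides.
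\end{abstract}

\section{Introduction}

Absorption images of a gas released from an optical trap reveal the phase coherence among its wells. If every well holds a definite number of atoms, the relative phases are random and the image averaged over many runs has no fringes. An environment acting before the release can change this. Anderloni, Benatti, Floreanini and Guerreschi \cite{ABFG} showed that Markovian noise produces averaged fringes in a double well, and computed them to first order in the time $t$ spent in the trap. That expansion holds only while the contrast is small. It does not say how large the fringes become, how long they last, or what happens with more wells.

The best studied environment of this kind is the bath engineered by Diehl {\it et al.} \cite{Diehl}. For non-interacting atoms it drives every state to the uniform condensate \cite{Diehl,Kraus}, and the linearized theory gives damping rates that grow with the filling $n$. The proof of convergence gives no rate, and beyond linearization the evidence comes from approximations. Within a Gutzwiller ansatz, Tomadin, Diehl and Zoller \cite{Tomadin} found metastable states with a winding phase. Hebenstreit \cite{Heb} derived the classical field equation of the bath, noted its winding solutions, and observed numerically that vortices survive in the truncated Wigner approximation, in conflict with the exact stationary state. The variant with hard-core bosons is solvable, and its gap closes only algebraically with the size \cite{Caspar}. For general collective master equations, mean-field theory is known to be exact on bounded rescaled time intervals \cite{BCFN,CL}, while exponentially long lifetimes of collective spins have been computed by instanton methods \cite{PCE}.

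In the following we determine the fringes generated from a Mott state, with proofs based on the full master equation. Under a condition that excludes a net pumping of atoms between the wells, they are given at large $n$ by the Kuramoto model with random initial phases. Neither the interaction nor the real part of the Kossakowski matrix enters. In the double well this sums the short time series of \cite{ABFG} to a visibility $\tanh(|K|Nt)$. The formula holds uniformly up to exponentially long times whenever the dissipative coupling exceeds the environment induced Hamiltonian one.

We then turn to the bath of \cite{Diehl}. On an open chain it reaches any condensate fraction below one in a time of order $1/n$. On a ring of at least five wells, or on an open square of even side at least four, the condensate fraction instead stalls below one for a time exponential in $n$. The winding states and pinned vortices of the classical equation are thus features of the exact dynamics. Without interactions the spectral gap on these lattices is $e^{-\Theta(n)}$, in contrast with the linearized rates.

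\section{Cold atoms in an array of wells}

We take $M\geq2$ wells, located at the vertices of a connected graph, and $N=nM$ atoms with $n$ an integer. To each bond $e=(i,j)$, with a fixed orientation, we associate the operators
\begin{equation}
X_e=a_i^\dagger a_j+a_j^\dagger a_i\ ,\qquad
Y_e=i(a_i^\dagger a_j-a_j^\dagger a_i)\ ,\qquad
Z_e=\hat n_i-\hat n_j\ ,
\end{equation}
where $\hat n_i=a_i^\dagger a_i$. The isolated gas has the Bose--Hubbard Hamiltonian
\begin{equation}
H_{BH}=\sum_i\big(\varepsilon_i\hat n_i+U\hat n_i^2\big)-T\sum_eX_e\ .
\end{equation}
Unless stated otherwise, the initial state is the Mott state $|n,\dots,n\rangle$. The graph, all couplings and the unit of time are kept fixed as $n$ grows. The letters $C$ and $b$ denote positive constants, independent of $n$ and $t$, whose values may change from line to line.

Let $\mathcal P$ be the compact manifold of vectors $\psi\in\mathbb C^M$ with $|\psi|^2=M$, taken up to an overall phase, and write $\psi_i=\sqrt{\xi_i}\,e^{i\theta_i}$. The corresponding phase states are
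\begin{equation}
|\psi;N\rangle=\frac1{\sqrt{N!\,M^N}}\Big(\sum_i\psi_ia_i^\dagger\Big)^N|vac\rangle\ ,
\qquad
|\langle\psi;N|\psi';N\rangle|=\Big(\frac{|\langle\psi,\psi'\rangle|}{M}\Big)^N .
\label{phase}
\end{equation}
They resolve the identity with weight $\mathcal N\,d\mu$. Here $\mathcal N=\binom{N+M-1}{N}$ is the dimension of the Hilbert space, polynomial in $n$, and $\mu$ is the unitarily invariant probability measure on $\mathcal P$.

\section{Density profile and phase states}

Suppose the trap is released at time $t$ and the atoms fly freely for a time $\tau$, so that the orbital of well $i$ becomes $\phi_i(x,\tau)$. The averaged density is
\begin{equation}
n\sum_{ij}\phi_i^*(x,\tau)\,\phi_j(x,\tau)\,G_{ij}(t)\ ,\qquad
G_{ij}(t)=\frac1n\Tr\big(\rho_t\,a_i^\dagger a_j\big)\ .
\end{equation}
For two equally populated wells with overlapping clouds, the fringe visibility is $|G_{12}|$.

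As in \cite{ABFG}, we describe a single image as a generalized measurement of the phase states. For a function $f$ on $\mathcal P$ we set
\begin{equation}
\T(f)=\mathcal N\int d\mu(\psi)\,f(\psi)\,|\psi;N\rangle\langle\psi;N|\ ,\qquad
Q_t(f)=\Tr\big(\rho_t\T(f)\big)\ .
\end{equation}
Then $Q_t$ is a probability measure on $\mathcal P$, the distribution of the outcomes, and $\|\T(f)\|\leq\sup|f|$.

We shall use an exact product rule of Berezin--Toeplitz calculus \cite{Berezin}, whose derivation is short. Extend $f$ to $\mathbb C^M\setminus\{0\}$ by invariance under complex rescaling. For a matrix $A$ define
\[
\hat A=\sum_{ij}A_{ij}a_i^\dagger a_j\ ,\qquad
v_A=M\frac{\langle\psi,A\psi\rangle}{|\psi|^2}\ ,\qquad
\partial_A=\sum_i(A\psi)_i\frac{\partial}{\partial\psi_i}\ .
\]
With $e_\psi=(\sum_i\psi_ia_i^\dagger)^N|vac\rangle/N!$, one has
\[
\T(f)=\pi^{-M}\int d^{2M}\psi\ e^{-|\psi|^2}f(\psi)\,|e_\psi\rangle\langle e_\psi|\ .
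\]
Now $\hat Ae_\psi=\partial_Ae_\psi$, while $\langle e_\psi|$ is antiholomorphic. An integration by parts therefore shows that multiplying on the left by $\hat A$ replaces $f$ with $(\langle\psi,A\psi\rangle-\operatorname{tr}A-\partial_A)f$. The radial integral turns the extra factor $|\psi|^2$ into $N+M$, so that
\begin{equation}
\hat A\,\T(f)=\T\big((nv_A+P_A)f\big)\ ,\qquad P_A=v_A-\operatorname{tr}A-\partial_A\ .
\label{product}
\end{equation}
For hermitian $A$, multiplication on the right is given by the same formula with the conjugate operator $\bar P_A$. Hence
\begin{equation}
i[\hat A,\T(f)]=\T(D_Af)\ ,\qquad D_A=-i(\partial_A-\bar\partial_A)\ .
\label{comm}
\end{equation}
The vector field $D_A$ generates $\dot\psi=-iA\psi$, that is $\dot\xi_i=\partial v_A/\partial\theta_i$ and $\dot\theta_i=-\partial v_A/\partial\xi_i$. Taking $f=1$ in (\ref{product}) gives
\begin{equation}
nG_{ij}(t)=(n+1)\,Q_t(\bar\psi_i\psi_j)-\delta_{ij}\ .
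\label{GQ}
\end{equation}

For the Mott state, $Q_0$ has density proportional to $\prod_i\xi_i^n$. The phases are thus independent and uniform, and $\xi/M$ is independent of them, with the Dirichlet distribution of parameters $n+1$. In particular each $\xi_i$ has mean one and variance $(M-1)/(N+M+1)\leq1/n$. Let $z$ be a uniformly distributed point of the torus $\xi_1=\dots=\xi_M=1$, and let $\mathbb E$ be the average over $z$. Taylor's formula in $\xi$ yields
\begin{equation}
|Q_0(f)-\mathbb Ef(z)|\leq C\|f\|_{C^2}/n\ .
\label{initial}
\end{equation}

\section{Noisy dynamics at large filling}

Inside the trap the state obeys the master equation used in \cite{ABFG},
\begin{equation}
\partial_t\rho=\mathbb L[\rho]=-i\Big[H_{BH}+\sum_{\mu\nu}s_{\mu\nu}V_\mu V_\nu\,,\rho\Big]
+\sum_{\mu\nu}c_{\mu\nu}\Big(V_\nu\rho V_\mu-\tfrac12\{V_\mu V_\nu,\rho\}\Big)\ .
\label{ME}
\end{equation}
The $V_\mu$ are hermitian operators of the form $\hat A$, the Kossakowski matrix $c$ is positive semidefinite, and $s$ is hermitian. Nothing else is assumed in this Section. For the moment we include the interaction $U$ in $s$, and call $\hat h$ the remaining one-body Hamiltonian.

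In the Heisenberg picture, the dissipator acts on an observable $O$ as $\frac12\sum c_{\mu\nu}(V_\mu[O,V_\nu]+[V_\mu,O]V_\nu)$. Applying (\ref{product}) and (\ref{comm}) to this term and to the commutator, we obtain for real $f$ the exact equation
\begin{equation}
\frac{d}{dt}Q_t(f)=Q_t\big(n\V f+Rf\big)\ ,
\label{exact}
\end{equation}
where
\begin{equation}
\V=\sum_{\mu\nu}(2\re s_{\mu\nu}-\im c_{\mu\nu})\,v_\mu D_\nu\ ,\qquad
R=D_h+\re\sum_{\mu\nu}(2s_{\mu\nu}+ic_{\mu\nu})P_\mu D_\nu\ .
\label{VR}
\end{equation}
Here $\V$ is a vector field and $R$ is a second order operator with $R1=0$. Both have smooth coefficients and are independent of $n$.

Let $\Phi_u$ be the flow of $\V$. By compactness, $\|f\circ\Phi_u\|_{C^2}\leq Ce^{Cu}\|f\|_{C^2}$. The derivative of $Q_{t+t'}(f\circ\Phi_{u-nt'})$ with respect to $t'$ contains only the term with $R$. Integrating it, we find for every initial state
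\begin{equation}
\big|Q_{t+u/n}(f)-Q_t(f\circ\Phi_u)\big|\leq Ce^{Cu}\|f\|_{C^2}/n\ .
\label{flow}
\end{equation}
Together with (\ref{initial}), this gives for the Mott state
\begin{equation}
\big|Q_t(f)-\mathbb Ef(\Phi_{nt}z)\big|\leq Ce^{Cnt}\|f\|_{C^2}/n\ .
\label{short}
\end{equation}
This is a mean-field estimate of the familiar type \cite{BCFN,CL}. It becomes useless at times of order $(\log n)/n$.

To go further we use an exponential test function, as is done for diffusions with small noise \cite{FW}. In general $R$ is not a diffusion operator, since its second order part has no definite sign. The argument needs only the positivity of $Q_t$.

Let $W\geq0$ be a smooth function on an open part of $\mathcal P$, with $\{W\leq4\delta\}$ compact, and put $\omega=\frac12R(W^2)-W\,RW$. Suppose that for some $\epsilon>0$
\begin{equation}
n\V W+RW+\epsilon n|\omega|\leq0\qquad\text{on }\ \{\delta\leq W\leq3\delta\}\ .
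\label{barrier}
\end{equation}
Take $g(w)=(1+e^{\epsilon n(w-2\delta)})^{-1}$, and multiply it by a fixed smooth cutoff equal to one for $w\leq3\delta$ and to zero for $w\geq7\delta/2$. The function $F=g(W)$, extended by zero, satisfies
\[
(n\V+R)F=g'(W)\,(n\V W+RW)+g''(W)\,\omega\ .
\]
For $\delta\leq W\leq3\delta$ we have $g'<0$ and $|g''|\leq\epsilon n|g'|$, so this expression is nonnegative by (\ref{barrier}). Elsewhere $|g'|/n$ and $|g''|/n^2$ are at most $Ce^{-\epsilon\delta n}$. Moreover $0\leq F\leq1$, and $F\geq1-e^{-\epsilon\delta n}$ where $W<\delta$. Integrating (\ref{exact}) we get, for every initial state and $t\geq t'$,
\begin{equation}
Q_t(W<4\delta)\geq Q_{t'}(W<\delta)-\big(1+CSn^2(t-t')\big)e^{-\epsilon\delta n}\ .
\label{trap}
\end{equation}
Here $S$ is the maximum of $|\V W|+|RW|+|\omega|$ on $\{W\leq4\delta\}$, and $C$ depends only on $\epsilon$ and $\delta$.

We call {\it sink} a zero of $\V$ whose linearization has all eigenvalues with negative real part. Let $x_1,\dots,x_k$ be distinct sinks, and let $p_l$ be the probability that $\Phi_uz$ converges to $x_l$. Near each $x_l$ there is a positive definite quadratic form $W_l$, in local coordinates, with $\V W_l\leq-W_l/C$. For small $\delta$ the sets $B_l=\{W_l<4\delta\}$ are disjoint, and their closures lie in the basins of the $x_l$. Condition (\ref{barrier}) holds for small $\epsilon$ and large $n$. With $b=\epsilon\delta/3$, the last term of (\ref{trap}) tends to zero uniformly for $t-t'\leq e^{bn}$.

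Now fix a smooth $f\geq0$ and $\eta>0$. Choose $u_0$ so large that $f\circ\Phi_{u_0}\geq f(x_l)-\eta$ on $B_l$, and that $\Phi_{u_0}z$ lies in $\{W_l<\delta\}$ with probability at least $p_l-\eta$. Estimate (\ref{short}), applied to smooth functions below the indicator of that open set, gives $Q_{u_0/n}(W_l<\delta)\geq p_l-2\eta$ for large $n$. By (\ref{trap}), $Q_t(B_l)\geq p_l-3\eta$ for $u_0/n\leq t\leq e^{bn}$. Using (\ref{flow}) on a final interval of length $u_0/n$, we conclude that for large $n$
\begin{equation}
Q_t(f)\geq\sum_lp_lf(x_l)-C\eta\ ,\qquad 2u_0/n\leq t\leq e^{bn}\ ,
\label{lower}
\end{equation}
with $C$ and $b$ independent of $\eta$.

When $\sum_lp_l=1$, we apply (\ref{lower}) to $\sup|f|\pm f$ and use (\ref{short}) for $t\leq2u_0/n$. Since $\mathbb Ef(\Phi_uz)\to\sum_lp_lf(x_l)$ as $u\to\infty$, we reach the following conclusion. {\it If almost every point of the torus is attracted to one of finitely many sinks, there is $b>0$ such that, for every smooth $f$,}
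\begin{equation}
\lim_{n\to\infty}\ \sup_{0\leq t\leq e^{bn}}\big|Q_t(f)-\mathbb Ef(\Phi_{nt}z)\big|=0\ .
\label{long}
\end{equation}

\section{Effects of noise on the interference fringes}

We now let each bond have its own environment, coupled to $X_e$, $Y_e$ and $Z_e$. From here on $s$ no longer includes $U$. We call the noise {\it balanced} if, on each bond,
\begin{equation}
\im c_{XY}=0\ ,\qquad \re s_{XX}=\re s_{YY}=\re s_{XY}=0\ .
\end{equation}
These conditions remove the terms of $\V$ that would move atoms between equally populated wells. All other entries are arbitrary, subject to $c\geq0$. We define, bond by bond,
\begin{equation}
\gamma_e=\im c_{ZY}-i\im c_{ZX}\ ,\qquad
\sigma_e=2\re s_{ZY}-2i\re s_{ZX}\ ,\qquad K_e=\gamma_e+\sigma_e\ .
\end{equation}
The explicit Kossakowski matrix considered in \cite{ABFG} is balanced, with $\gamma=\kappa$. So is the bath of \cite{Diehl}, which we shall call the {\it engineered bath}. It has $s=0$, $\gamma_e=\kappa>0$ and dissipator
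\begin{equation}
\kappa\sum_e\Big(L_e\rho L_e^\dagger-\tfrac12\{L_e^\dagger L_e,\rho\}\Big)\ ,\qquad
L_e=(a_i^\dagger+a_j^\dagger)(a_i-a_j)=Z_e+iY_e\ .
\label{bath}
\end{equation}

With $\varphi_e=\theta_j-\theta_i$, we have $v_X=2\sqrt{\xi_i\xi_j}\cos\varphi_e$, $v_Y=-2\sqrt{\xi_i\xi_j}\sin\varphi_e$ and $v_Z=\xi_i-\xi_j$. Inserting these in (\ref{VR}), one finds that the bond $e$ contributes to the flow the terms
\begin{align}
\dot\xi_i=-\dot\xi_j&=2\sqrt{\xi_i\xi_j}\,(\xi_j-\xi_i)\re\big[(\gamma_e-\sigma_e)e^{i\varphi_e}\big]\ ,
\label{xi}\\
\dot\theta_i\simeq-\dot\theta_j&\simeq2\sqrt{\xi_i\xi_j}\,\im\big[K_ee^{i\varphi_e}\big]\ ,
\label{theta}
\end{align}
where $\simeq$ omits terms proportional to $\xi_i-\xi_j$. The interaction adds $-2U\xi_i$ to $\dot\theta_i$.

By (\ref{xi}), the torus $\xi\equiv1$ is invariant. On it the interaction only changes the overall phase, and the flow reduces to
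\begin{equation}
\frac{d\theta_i}{du}=-\frac{\partial E}{\partial\theta_i}\ ,\qquad
E(\theta)=-2\sum_e\re\big[K_ee^{i\varphi_e}\big]\ .
\label{kuramoto}
\end{equation}
This is the Kuramoto model of identical oscillators. For the engineered bath it reads $\dot\theta_i=2\kappa\sum_{j\sim i}\sin(\theta_j-\theta_i)$.\footnote{For a purely Hamiltonian coupling, $\gamma_e=0$, invariant tori carrying Kuramoto dynamics were found by Witthaut and Timme \cite{WT}, who also showed that synchronization makes them transversally unstable.}

At a critical point of $E$, the linearization of the full flow is block triangular, because $\dot\xi$ vanishes on the whole torus. The diagonal blocks are minus the graph Laplacians with bond weights
\begin{equation}
2\re\big[(\gamma_e-\sigma_e)e^{i\varphi_e}\big]\qquad\text{and}\qquad
2\re\big[(\gamma_e+\sigma_e)e^{i\varphi_e}\big]\ ,
\label{weights}
\end{equation}
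acting on vectors of zero sum. The second Laplacian is the Hessian of $E$, and $U$ appears only off the diagonal. Hence, {\it if all $\sigma_e$ vanish, every nondegenerate local minimum of $E$ is a sink, whatever the value of $U$.} Here and below the overall phase is factored out.

If all critical points of $E$ are nondegenerate, they are finitely many and every trajectory converges to one of them. The stable manifolds of those that are not minima have measure zero. Nondegeneracy holds in the following two cases.

First, it holds for almost every choice of the $K_e$. Varying $K_e$ changes the gradient of $E$ by an arbitrary multiple of the difference of the unit vectors at $i$ and $j$. These differences span all vectors of zero sum, so the parametric form of Sard's theorem applies.

Second, it holds on every tree with all $K_e\neq0$, since the $\varphi_e$ are then independent coordinates. The only minimum has $e^{i\varphi_e}=\bar K_e/|K_e|$, where the first weight in (\ref{weights}) equals $2(|\gamma_e|^2-|\sigma_e|^2)/|K_e|$. It is a sink exactly when $|\gamma_e|>|\sigma_e|$ on all bonds.

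Combining these facts with (\ref{GQ}), (\ref{short}) and (\ref{long}), we obtain the law of the fringes.

\medskip\noindent
{\it Let the noise be balanced, let $U$, $T$, $\varepsilon_i$ be arbitrary, and let $\theta(u)$ solve (\ref{kuramoto}) with independent uniform initial phases. Then}
\begin{equation}
G_{ij}(t)=\mathbb E\,e^{i(\theta_j(nt)-\theta_i(nt))}+r_{ij}(t)\ ,\qquad |r_{ij}(t)|\leq Ce^{Cnt}/n\ .
\label{law}
\end{equation}
{\it Suppose in addition that the graph is a tree with $|\gamma_e|>|\sigma_e|$ on all bonds, or that all $\sigma_e$ vanish and $E$ has only nondegenerate critical points. Then there is $b>0$ such that $r_{ij}(t)\to0$ as $n\to\infty$, uniformly for $0\leq t\leq e^{bn}$.}
\medskip

In the double well, with $K\neq0$, the average can be computed. The angle $\chi=\varphi+\arg K$ obeys $\dot\chi=-4|K|\sin\chi$, whose solution is a M\"obius map, as usual for sinusoidal coupling \cite{MMS}:
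\[
e^{i\chi(u)}=\frac{e^{i\chi(0)}+m}{1+m\,e^{i\chi(0)}}\ ,\qquad m=\tanh(2|K|u)\ .
\]
The right hand side is holomorphic in $e^{i\chi(0)}$ on the unit disc, so its mean over the circle is $m$. Therefore {\it for $|\gamma|>|\sigma|$, uniformly for $0\leq t\leq e^{bN}$,}
\begin{equation}
G_{12}(t)=\frac{\bar K}{|K|}\,\tanh\big(|K|Nt\big)+o(1)\ .
\label{tanh}
\end{equation}
The linear term gives $\langle X\rangle\simeq N^2t\re K$ and $\langle Y\rangle\simeq N^2t\im K$, the large $N$ form of the result of \cite{ABFG}.\footnote{The terms containing $s$ appear there with the opposite sign, because the commutator has opposite signs in the master equation and in its short time expansion. We follow the master equation.} Formula (\ref{tanh}) shows that the fringes reach full visibility on the time scale $1/(|K|N)$ and keep it, even for $U$ much larger than the noise coefficients.

The two parts of $K$ enter the first order result on the same footing, but they differ at later times. For $|\sigma|>|\gamma|$ the fringes still grow according to (\ref{tanh}) on the scale $1/(|K|N)$. The locked state is then unstable against a population imbalance, and the long time statement does not apply.

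\section{Persistent currents and relaxation times}

We now specialize to the engineered bath. Let $a_0=M^{-1/2}\sum_ia_i$ be the uniform mode, $N_0=a_0^\dagger a_0$ the number of condensed atoms, and $N_\perp=N-N_0$. We call the gas {\it ideal} if $H_{BH}$ commutes with $N_0$. This is so when $U=0$, the $\varepsilon_i$ are equal, and either $T=0$ or the graph is regular.

In Appendix A we make the convergence theorem of \cite{Diehl,Kraus} quantitative. {\it For an ideal gas on any connected graph, for any $N$ and any initial state,}
\begin{equation}
\langle N_\perp\rangle_t\leq(2M+1)\,e^{-\Gamma t}\,\langle N_\perp\rangle_0\ ,\qquad
\Gamma=\frac{4\kappa\lambda N}{(2M+1)^N}\ ,
\label{rate}
\end{equation}
{\it where $\lambda$ is the smallest positive eigenvalue of the graph Laplacian.}

On a tree, (\ref{law}) shows that for every $\eta>0$ there is $u_0$ such that $\langle N_\perp\rangle\leq\eta N$ at time $u_0/n$, for all large $n$. For an ideal gas, (\ref{rate}) keeps the depletion below $(2M+1)\eta N$ forever after, so all $G_{ij}$ remain close to one. In this case the errors in (\ref{law}) and (\ref{tanh}) vanish uniformly on the entire half line $t\geq0$.

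Closed loops change the picture. On a ring, consider the twisted states $\theta_j=2\pi qj/M$ with integer $|q|<M/4$. They are critical points of $E$ with all $\cos\varphi_e>0$, hence sinks. For $M\geq5$ they include states with $q\neq0$, which carry a current $\langle Y_e\rangle=-2n\sin(2\pi q/M)$. The same states, twisted along one axis, are sinks on every periodic cubic lattice of side at least five.

Periodicity is not essential. In Appendix B we construct a sink with a central vortex on every open square lattice of even side at least four. The vortex and the twisted states with $q\neq0$ all satisfy $\sum_j\psi_j=0$. Each attracts an open subset of the torus, so together they are reached with a probability $p>0$ that does not depend on $n$.

Apply (\ref{lower}) to $f=1-|\sum_j\psi_j|^2/M^2$ and use (\ref{GQ}). {\it On each of these lattices, for arbitrary $U$, $T$, $\varepsilon_i$, there is $b>0$ such that for every $\eta>0$, a suitable $u_0$ and all large $n$,}
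\begin{equation}
\langle N_0\rangle_t/N\leq1-p+\eta\ ,\qquad u_0/n\leq t\leq e^{bn}\ .
\label{plateau}
\end{equation}
Thus removing a single bond from a ring shortens the preparation of a nearly complete condensate from an exponential time to a time of order $1/n$.

On rings whose length is not a multiple of four, the plateau can be identified exactly. At a critical point $\sin\varphi_e$ is the same on all bonds, so $\cos\varphi_e=\pm a$ with a common $a\geq0$. The Hessian is proportional to $\sum_e\pm a\,\eta_e^2$, restricted to $\sum_e\eta_e=0$. It is degenerate only if $a=0$ or the two signs occur equally often. Since $\sum_e\varphi_e\in2\pi\mathbb Z$, either case forces $M$ to be a multiple of four. A negative sign on one bond gives an unstable direction, namely $\eta_e=1-M$ on that bond and $\eta_e=1$ on the others. The minima are therefore precisely the twisted states. If $p_q$ are the volumes of their basins, (\ref{law}) gives, for $nt\to\infty$ and $t\leq e^{bn}$,
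\begin{equation}
G_{jk}(t)\to\sum_{|q|<M/4}p_q\,e^{2\pi iq(k-j)/M}\ ,\qquad \langle N_0\rangle_t/N\to p_0\ .
\end{equation}
The condensate fraction measures the ``size of the sync basin'' $p_0$ studied in the theory of coupled oscillators \cite{WSG,Groisman}.

The long lifetimes also show up in the spectrum. Because $\mathbb L$ is not normal, this needs an argument; we use an annihilating polynomial, in the spirit of \cite{SRW}. Suppose there are $k$ sinks, and let $\Pi_l$ be the projector on the phase state at $x_l$. By (\ref{phase}) and (\ref{trap}), starting from $\Pi_l$ one has $Q_t(B_l)=1-o(1)$ for $t\leq t_1=e^{bn}$. Testing against $\T(f)$, with $f$ a suitable constant phase on each $B_l$ and zero elsewhere, gives
\begin{equation}
\Big\|e^{t\mathbb L}\sum_l\alpha_l\Pi_l\Big\|_1\geq(1-o(1))\sum_l|\alpha_l|\ ,\qquad t\leq t_1\ .
\label{sep}
\end{equation}

Put $D=\mathcal N^2$ and $\mathbb S=e^{t_1\mathbb L/D}$, a contraction in trace norm. Let $z_1,\dots,z_m$ be its eigenvalues of modulus at most $1/(4D)$, with algebraic multiplicity. The map $\mathbb P=\prod_r(\mathbb S-z_r)$ has rank at most $D-m$, and
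\[
\|\mathbb P-\mathbb S^m\|\leq\big(1+1/(4D)\big)^D-1<1/3\ .
\]
By (\ref{sep}), $\mathbb P$ is injective on the span of the $\Pi_l$, so $D-m\geq k$. Hence {\it at least $k$ eigenvalues of $\mathbb L$ have real part larger than $-D\log(4D)\,e^{-bn}$.} For a ring, $k=2\lceil M/4\rceil-1$.

Let $\Delta$ be the spectral gap, the smallest value of $-\re\ell$ over the eigenvalues $\ell$ of $\mathbb L$ on traceless operators. For an ideal gas, the trace distance from the pure condensate is at most $2\langle N_\perp\rangle_t^{1/2}$, so (\ref{rate}) implies $\Delta\geq\Gamma/2$. We arrive at the following result.

\medskip\noindent
{\it On rings and periodic cubic lattices of side at least five, and on open squares of even side at least four, the engineered bath satisfies, for large $n$,}
\begin{equation}
2\kappa\lambda N\,(2M+1)^{-N}\ \leq\ \Delta\ \leq\ e^{-bn}\ .
\label{gap}
\end{equation}
{\it The upper bound holds for arbitrary $U$, $T$, $\varepsilon_i$, and the lower bound for an ideal gas.}
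\medskip

The effect does not rely on keeping the lattice fixed. In Appendix C we show that, {\it for $H_{BH}=0$ on the periodic lattice of side $L\geq5$ in $d$ dimensions,}
\begin{equation}
\Delta\leq\kappa\,e^{-bn}\qquad\text{whenever}\quad n\geq CL^{d+2}\ ,
\label{uniform}
\end{equation}
{\it with $b$ and $C$ depending only on $d$.} By comparison, the slowest linearized damping rate \cite{Diehl} is of order $\kappa n/L^2$.

\section{Outlook}

The weak fringes found in \cite{ABFG} are the beginning of a phase locking process that can be followed to its end. In a double well or an open chain, a dominant dissipative coupling leads to full visibility. On the lattices with loops considered above, a finite fraction of the runs is captured by states with circulating currents. The averaged image then displays these states, rather than the stationary one, for exponentially long times.

The bounds (\ref{gap}) fix the exponential order of the relaxation time but not its exponent. Nor do our estimates reach large lattices at fixed filling. Deciding whether the relaxation there remains slower than any power of the size would require a local version of (\ref{trap}).

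\section*{Appendix A: Convergence to the condensate}

We prove (\ref{rate}). Write $L_e=(\beta a_0+r_e)^\dagger m_e$, where $m_e=a_i-a_j$, $\beta=2/\sqrt M$ and $r_e=a_i+a_j-\beta a_0$. Both $m_e$ and $r_e$ commute with $a_0$ and $a_0^\dagger$. Further, $r_e^\dagger r_e\leq2N_\perp$ and $\sum_em_e^\dagger m_e\geq\lambda N_\perp$.

For positive weights $w_0,\dots,w_{N-1}$, define the function of $N_0$
\[
\Lambda=\sum_{k=N_0}^{N-1}w_k\ .
\]
Then $[\Lambda,L_e]=-\beta a_0^\dagger w_{N_0}m_e$. Since $H_{BH}$ commutes with $\Lambda$, the dual generator gives
\[
\mathbb L^*[\Lambda]=-\kappa\sum_em_e^\dagger B_em_e\ ,\qquad
B_e=\beta^2(N_0+1)w_{N_0}+\frac\beta2\big(r_ea_0^\dagger w_{N_0}+h.c.\big)\ .
\]

The operator $B_e$ acts on states of $N-1$ atoms. Let such a state have components of norm $y_k$ in the eigenspaces $N_0=k$, and set $d_k=\beta^2(k+1)w_k$. The first term of $B_e$ has expectation $\sum_kd_ky_k^2$. The expectation of the second is bounded in modulus by
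\[
\sum_k\beta w_k\sqrt{2(k+1)(N-1-k)}\ y_ky_{k+1}\ .
\]
The coefficient of $y_ky_{k+1}$ is at most $\frac12\sqrt{d_kd_{k+1}}$ provided that
\begin{equation}
\frac{w_{k+1}}{w_k}\geq\varrho_k:=\frac{2M(N-1-k)}{k+2}\ .
\label{ratio}
\end{equation}
In that case the sum is at most $\frac12\sum_kd_ky_k^2$, so that $B_e\geq\frac12\beta^2(N_0+1)w_{N_0}$.

The $\varrho_k$ decrease with $k$, and they are the successive ratios of $C_k=(2M)^k\binom N{k+1}$. Let $k_*$ be the first index with $\varrho_k\leq1$; solving this inequality gives $k_*<2MN/(2M+1)$. Choose $w_k=C_k/C_{k_*}$ for $k\leq k_*$, and $w_k=1$ afterwards. Then (\ref{ratio}) holds and $w_0\leq w_k\leq1$. The binomial theorem gives $w_0\geq2MN/(2M+1)^N$. Moreover
\[
\frac{N_\perp}{2M+1}\leq\min(N_\perp,N-k_*)\leq\Lambda\leq N_\perp\ .
\]
It follows that $\mathbb L^*[\Lambda]\leq-(2\kappa\lambda w_0/M)\,N_\perp\leq-\Gamma\Lambda$. Integrating in time and using the last display once more proves (\ref{rate}).

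\section*{Appendix B: A vortex on the open square}

Label the sites by half-integers $(x,y)$, with the origin at the center of the square. Fix $\theta=\pi/4$ on the diagonal $x=y>0$, and let $\theta$ range over $[0,\pi/4]$ on the octant $0<y<x$. Minimize
\[
-\sum\cos(\theta_a-\theta_{a'})-\frac12\sum_{x>1/2}\cos2\theta(x,\tfrac12)\ ,
\]
where the first sum runs over the bonds inside $0<y\leq x$.

Suppose a minimizer has $\theta_a=\pi/4$ at a site of the octant. All contributions to the derivative in $\theta_a$ are then nonnegative, so they must all vanish. The site below $a$ thus also has the value $\pi/4$. Descending to $y=1/2$ we meet the contribution $\sin2\theta=1$, a contradiction. In the same way, a value $\theta_a=0$ propagates to the left until it contradicts the value on the diagonal. The minimizer is therefore interior, and stationary.

Extend it to the square by $\theta(y,x)=\pi/2-\theta(x,y)$ and $\theta(x,-y)=-\theta(x,y)$. The result is a critical point of $E$: off the diagonals by stationarity, and on them by symmetry. The phase differences equal $\pi/2$ in modulus on the four central bonds, and are strictly smaller on all the others. For side at least four, the lattice stays connected when those four bonds are removed. The Hessian is thus positive definite, and the configuration is a sink. Finally $\psi(-x,-y)=-\psi(x,y)$, so that $\sum_j\psi_j=0$.

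\section*{Appendix C: Large periodic lattices}

We prove (\ref{uniform}). Set $\kappa=1$, $M=L^d$ and $q=2\pi/L$; all constants now depend only on $d$. Near the twisted state $\psi_j^{\rm tw}=e^{iqj_1}$, where $j_1$ is the first coordinate of the site $j$, write
\[
\psi_j\propto\psi_j^{\rm tw}e^{x_j+iy_j}\ ,\qquad \sum_jx_j=\sum_jy_j=0\ ,\qquad W=A\|x\|^2+\|y\|^2\ ,
\]
with $A\geq1$ to be chosen. On $\{W\leq4\delta\}$ all $|x_j|$ and $|y_j|$ are at most $2\sqrt\delta$. Orient the bonds along the axes and let $\nabla x_e=x_j-x_i$. Then $\varphi_e=q_e+\nabla y_e$ with $q_e\in\{0,q\}$, and $\cos\varphi_e\geq1/4$ for small $\delta$. We shall use the Poincar\'e inequalities $q\|x\|\leq C\|\nabla x\|$ and $q\|y\|\leq C\|\nabla y\|$. Put $\mathcal E=\|\nabla x\|^2+\|\nabla y\|^2$.

For the engineered bath, (\ref{VR}) gives $\dot\psi_i=\sum_{j\sim i}(|\psi_j|^2\psi_j-\psi_i^2\bar\psi_j)$, the field equation of \cite{Heb}. Up to the common normalization factor $M/\sum_je^{2x_j}=1+O(\sqrt\delta)$, it implies
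\begin{align*}
\sum_ix_i\dot x_i&=\sum_e\cos\varphi_e\,(e^{2x_j}-e^{2x_i})\big[-\nabla x_e\cosh\nabla x_e+(x_i+x_j)\sinh\nabla x_e\big]\ ,\\
\sum_iy_i\dot y_i&=\sum_e\sin\varphi_e\,(e^{2x_j}+e^{2x_i})\big[-\nabla y_e\cosh\nabla x_e+(y_i+y_j)\sinh\nabla x_e\big]\ .
\end{align*}
For small $\delta$ the first line is at most $-\|\nabla x\|^2/C$. In the second, write $\sin\varphi_e=\sin q_e+\nabla y_e\cos\varphi_e'$ with $\varphi_e'$ between $q_e$ and $\varphi_e$, and note that $\sum_e\sin q_e\nabla y_e=0$. That line is then at most
\[
-\|\nabla y\|^2/C+C\big(q\|x\|\,\|\nabla y\|+q\|y\|\,\|\nabla x\|+\|\nabla x\|\,\|\nabla y\|\big)\ .
\]
By the Poincar\'e inequalities the bracket is at most $C\|\nabla x\|\,\|\nabla y\|$. A sufficiently large $A$ therefore gives $\V W\leq-\mathcal E/C$.

To estimate $R$, set $\zeta_j=Ax_j-iy_j$, the derivative of $W$ with respect to $\log\psi_j$. Only $Z_e$ and $Y_e$ occur in (\ref{bath}), and
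\[
\partial_{Z_e}W=\zeta_i-\zeta_j\ ,\qquad
\partial_{Y_e}W=i\frac{\psi_j}{\psi_i}\,\zeta_i-i\frac{\psi_i}{\psi_j}\,\zeta_j\ .
\]
Both are $O(|\nabla x_e|+|\nabla y_e|+q|\zeta_i|+q|\zeta_j|)$. Their derivatives along the vector fields of the same bond are bounded, and so are $v_{Z_e}$ and $v_{Y_e}$. Hence $|RW|\leq CM$. The function $\omega$ is a sum over bonds of products of two such first derivatives or their conjugates, so $|\omega|\leq C\mathcal E$. On $\{W\geq\delta\}$ we have $\mathcal E\geq1/(CL^2)$. Condition (\ref{barrier}) thus holds with a fixed small $\epsilon$ once $n\geq CML^2$, and (\ref{trap}) applies with $S\leq CM$.

It remains to control the initial state. There is a constant $a>0$ such that $W<\delta$ whenever
\[
\min_\alpha\|e^{i\alpha}\psi-\psi^{\rm tw}\|^2=2M-2|\langle\psi,\psi^{\rm tw}\rangle|\leq a\ .
\]
By (\ref{phase}), the phase state at $\psi^{\rm tw}$ has $Q_0(W<\delta)\geq1-\mathcal Ne^{-an}$. The same statements hold for the opposite twist, and the two neighborhoods are disjoint because their winding numbers differ. Finally, for $n\geq CL^{d+2}$,
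\[
\log\mathcal N\leq M\log(N+1)\leq2n^{d/(d+2)}\log n\ ,
\]
which is an arbitrarily small fraction of $n$ if $C$ is large. So (\ref{sep}) holds with $k=2$ and an exponent depending only on $d$, and the factor $D\log(4D)$ can be absorbed by reducing $b$. This proves (\ref{uniform}).

\end{document}
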